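\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sd}{\mathcal S^2}
\newcommand{\Ad}{\mathcal A^2}
\newcommand{\Hd}{\mathbb H^2}
\newcommand{\Hn}{\mathbb H^2_\nu}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Generalized Dynkin Games and Doubly Reflected BSDEs
without Optimal Stopping Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

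\begin{document}
\maketitle

\begin{abstract}
Dumitrescu, Quenez and Sulem proved that, under Mokobodzki's condition, a Dynkin
game with RCLL payoffs evaluated by a $g$-expectation with jumps has a value, and
that this value solves a doubly reflected BSDE. We give a short proof of their
theorem, including existence and uniqueness for the equation, which uses no result
from optimal stopping. For a driver process, the solution is found by minimizing a
linear cost over pairs of supermartingales. The Skorokhod conditions come from one
perturbation of the minimizer, in which its compensator is truncated at level
$\eps$. Two applications of the product rule then give the nonlinear equation and
the value of the game.
\end{abstract}

\noindent{\bf Key words:} Dynkin game, $g$-expectation, doubly reflected BSDE with
jumps, Mokobodzki's condition, Skorokhod condition.

\medskip
\noindent{\bf AMS subject classifications:} 60G40, 60H10, 91A15.

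\section{Introduction}

In a Dynkin game, two players choose stopping times $\tau$ and $\sigma$ in $[0,T]$,
and the second pays the first the amount
\begin{equation}\label{reward}
I(\tau,\sigma):=\xi_\tau\one_{\{\tau\le\sigma\}}+\zeta_\sigma\one_{\{\sigma<\tau\}},
\end{equation}
where $\xi\le\zeta$ are adapted processes, right-continuous with left limits (RCLL).
For the criterion $E[I(\tau,\sigma)]$, Bismut \cite{B} and Alario-Nazaret et al.\
\cite{ALM} solved the game under Mokobodzki's condition, that is, when a difference
of nonnegative supermartingales separates $\xi$ from $\zeta$. Cvitani\'c and
Karatzas \cite{CK} connected this game with doubly reflected backward stochastic
differential equations (DRBSDEs).

Dumitrescu, Quenez and Sulem \cite{DQS} replaced $E$ by the nonlinear expectation
$\Ec$ attached to a BSDE with jumps and Lipschitz driver $g$. Their main theorem says
that, under Mokobodzki's condition,
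\[
\inf_\sigma\sup_\tau\ \Ec_{0,\tau\wedge\sigma}(I(\tau,\sigma))
=\sup_\tau\inf_\sigma\ \Ec_{0,\tau\wedge\sigma}(I(\tau,\sigma))=Y_0,
\]
and likewise at every stopping time, where $Y$ solves the DRBSDE with driver $g$ and
barriers $\xi,\zeta$.

Most of the difficulty lies in constructing $Y$. In \cite{DQS}, as in
\cite{ALM,CK,KQC}, two coupled Snell envelopes are built by iteration. This calls for
the theory of the Snell envelope and for a passage to the limit in the coupled system.
The Skorokhod conditions are then imported from a theorem of optimal stopping, which
locates the continuous part and the jumps of the compensator of a Snell envelope.
Later treatments reach more general settings, but those we know still go through the
one-barrier problem. They use coupled Snell envelopes \cite{NR}, coupled reflected
BSDEs \cite{GIOQ,KR}, or penalization followed by Snell envelope theory \cite{DL}.

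In this paper, we do without the one-barrier problem. Among the pairs $(H,H')$ of
supermartingales which keep the solution between the barriers, we take one that
minimizes $E\int_0^T(H_t+H'_t)\,dt$. If the compensator of $H$ increased while the
solution was more than $\eps$ above $\xi$, we could remove its first $\eps$ units of
mass there. This would respect the barriers and lower the cost. That observation gives
the Skorokhod conditions, for the continuous part and the jumps together. The proof
needs no Snell envelope, no coupled iteration and no auxiliary linear game. It also
quotes no comparison theorem or a priori estimate for BSDEs. Apart from stochastic
calculus, its inputs are the four textbook facts listed in Section~\ref{sec2}.

Several ingredients are borrowed. The use of two supermartingales goes back to
\cite{B}. That the coupled Snell envelopes form the smallest admissible pair is shown
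in \cite{KQC,DQS}; there it is a consequence of the construction, and here it is the
starting point. Perturbing a minimal object is the idea of Perron's method. The closest
instance we know is Maingueneau's $\lambda$-method for Snell envelopes \cite{M,EK},
which takes a convex combination where we truncate. Karatzas and Wang \cite{KW} also
solve a Dynkin game by perturbing a minimizer, for a different control problem. The
weighted-norm contraction and the linearization used below are standard
\cite{EPQ,R,QS}, and the $\eps$-optimal stopping times are those of \cite{LM,DQS}. Our
contribution is the construction in Section~\ref{sec3}; the remaining steps are known
arguments, written out in full in a shortened form.

Section~\ref{sec2} fixes the setting. Section~\ref{sec3} solves the DRBSDE for a driver
process. Section~\ref{sec4} treats a nonlinear driver and proves the theorem on the
game. The two product rule computations are in the Appendix.

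\section{Notation and definitions}\label{sec2}

The setting is that of \cite{DQS}. The probability space carries a real Brownian
motion $W$ and a Poisson random measure $N$ with compensator $dt\,\nu(de)$, where
$\nu$ is a $\sigma$-finite measure on a measurable space $\mathbf E$. The compensated
measure is $\tilde N$, and $(\F_t)$ is the usual augmentation of the filtration
generated by $W$ and $N$.

\paragraph{Notation.}
Fix $T>0$. We write $\T_0$ for the stopping times with values in $[0,T]$, and $\T_S$
for those which are at least $S$. The scalar product and norm of $L^2_\nu$ are
$\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$. We use four spaces of processes.
\begin{itemize}
\item $\Sd$: adapted RCLL processes $\phi$ with $E\sup_{t\le T}\phi_t^2<\infty$.
\item $\Ad$: predictable nondecreasing processes in $\Sd$ which start from $0$.
\item $\Hd$: predictable processes with
$\|\phi\|_\beta^2:=E\int_0^Te^{\beta t}\phi_t^2\,dt<\infty$.
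\item $\Hn$: predictable fields $k_t(e)$ with
$\|k\|_\beta^2:=E\int_0^Te^{\beta t}\|k_t\|_\nu^2\,dt<\infty$.
\end{itemize}
The last two spaces do not depend on $\beta\ge0$. For $(Z,k)\in\Hd\times\Hn$, set
\[
M^{Z,k}_t:=\int_0^tZ_s\,dW_s+\int_0^t\!\int_{\mathbf E}k_s(e)\,\tilde N(ds,de).
\]

\begin{definition}[Lipschitz driver]
A \emph{Lipschitz driver} is a real function $g(\omega,t,y,z,k)$ of
$(y,z,k)\in\mathbb R^2\times L^2_\nu$, jointly measurable with the predictable
$\sigma$-field in $(\omega,t)$, such that $g(\cdot,0,0,0)\in\Hd$ and, for a constant $C$,
\[
|g(t,y,z,k)-g(t,y',z',k')|\le C\,(|y-y'|+|z-z'|+\|k-k'\|_\nu).
\]
A driver which does not depend on $(y,z,k)$ is called a \emph{driver process}.
\end{definition}

For $\theta\in\T_0$ and $\eta\in L^2(\F_\theta)$, the BSDE
\begin{equation}\label{bsde}
-dX_t=g(t,X_t,\pi_t,l_t)\,dt-dM^{\pi,l}_t\ \text{ on }[0,\theta],\qquad X_\theta=\eta,
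\end{equation}
has a unique solution $(X,\pi,l)\in\Sd\times\Hd\times\Hn$, stopped at $\theta$
\cite{TL}. This defines the \emph{$g$-conditional expectation}
$\Ec_{S,\theta}(\eta):=X_S$ for $S\le\theta$.

The barriers $\xi,\zeta\in\Sd$ are fixed, with $\xi\le\zeta$ and $\xi_T=\zeta_T$.
Throughout the paper they satisfy \emph{Mokobodzki's condition}: for some nonnegative
supermartingales $U,U'\in\Sd$,
\begin{equation}\label{moko}
\xi_t\one_{\{t<T\}}\le U_t-U'_t\le\zeta_t\one_{\{t<T\}},\qquad 0\le t\le T.
\end{equation}

\begin{definition}[DRBSDE]\label{def}
A \emph{solution of the DRBSDE} with driver $g$ is an element $(Y,Z,k,A,A')$ of
$\Sd\times\Hd\times\Hn\times\Ad\times\Ad$ such that
\begin{equation}\label{drbsde}
-dY_t=g(t,Y_t,Z_t,k_t)\,dt+dA_t-dA'_t-dM^{Z,k}_t,\qquad Y_T=\xi_T,
\end{equation}
and, almost surely,
\begin{itemize}
\item[(i)] $\xi\le Y\le\zeta$;
\item[(ii)] $dA$ is carried by a predictable set and $dA'$ by its complement;
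\item[(iii)] $\int_0^T(Y_{t-}-\xi_{t-})\,dA_t=\int_0^T(\zeta_{t-}-Y_{t-})\,dA'_t=0$.
\end{itemize}
\end{definition}

\begin{remark}
In \cite{DQS}, the Skorokhod conditions (iii) are written separately for the continuous
parts of $A,A'$ and for their jumps at predictable times. The two forms agree. Indeed,
an RCLL path has countably many jumps, and the jumps of a predictable RCLL process are
exhausted by a sequence of predictable times \cite[I.2.24]{JS}.
\end{remark}

We shall use the following classical facts.
\begin{itemize}
\item[(F1)] \emph{Regularization} \cite[Ch.~VI]{DM}. If $(G_t)_{t\le T}$ is a
nonnegative supermartingale, its right limits along the rationals exist a.s.\ on
$[0,T)$. Completed by $G_T$, they form an RCLL supermartingale.
\item[(F2)] \emph{Doob--Meyer decomposition} \cite[Ch.~VII]{DM}. A supermartingale in
$\Sd$ can be written $M-A$, with $M$ a square integrable martingale and $A\in\Ad$.
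\item[(F3)] \emph{Predictable densities} \cite[I.3.13]{JS}. If $A,A'\in\Ad$, then
$dA=h\,d(A+A')$ for some predictable $h$ with values in $[0,1]$.
\item[(F4)] \emph{Martingale representation} \cite{TL}. A square integrable martingale
null at $0$ equals $M^{Z,k}$ for some $(Z,k)\in\Hd\times\Hn$.
\end{itemize}
Since $N$ has no atom at a predictable time, $M^{Z,k}$ does not jump at such a time. Hence
\begin{equation}\label{orth}
[M^{Z,k},K]=0\quad\text{for every predictable RCLL process $K$ of finite variation.}
\end{equation}

\section{Doubly reflected BSDEs with a driver process}\label{sec3}

Fix a driver process $f\in\Hd$ and set $F_t:=E[\xi_T+\int_t^Tf_s\,ds\mid\F_t]$.
Conditional expectations indexed by $t$ are always taken RCLL. Let $\Cc$ be the set of
pairs $(H,H')$ of supermartingales in $\Sd$ such that
\begin{equation}\label{adm}
H_T=H'_T=0\qquad\text{and}\qquad\xi\le F+H-H'\le\zeta .
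\end{equation}
Such supermartingales are nonnegative. The \emph{cost} of a pair is
\[
c(H,H'):=E\int_0^T(H_t+H'_t)\,dt .
\]

\begin{lemma}\label{min}
The cost attains its minimum on $\Cc$.
\end{lemma}

\begin{proof}
Write $F=F^{(+)}-F^{(-)}$ with
$F^{(\pm)}_t:=E[\xi_T^\pm+\int_t^Tf_s^\pm ds\mid\F_t]$. These are nonnegative
supermartingales in $\Sd$. By \eqref{moko}, $\Cc$ contains the pair
$\big((U+F^{(-)})\one_{[0,T)},\,(U'+F^{(+)})\one_{[0,T)}\big)$.

The constraint in \eqref{adm} reads $\xi-F+H'\le H\le\zeta-F+H'$, so $\Cc$ is stable
under componentwise minima. There is therefore a minimizing sequence $(H^n,H'^n)$ which
decreases in both components. Its pointwise limit is a pair of nonnegative
supermartingales satisfying \eqref{adm}. Let $J,J'$ be their regularizations (F1). As
$\xi,\zeta,F,H^n,H'^n$ are right-continuous, $(J,J')$ satisfies \eqref{adm}, and
$0\le J\le H^n$, $0\le J'\le H'^n$ for all $n$. Thus $(J,J')$ lies in $\Cc$ and
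minimizes $c$.
\end{proof}

\begin{theorem}\label{linear}
Let $(J,J')$ minimize $c$ on $\Cc$. Then $Y:=F+J-J'$ is the first component of a
solution of the DRBSDE with driver process $f$.
\end{theorem}

\begin{proof}
Write $J=M-A$ and $J'=M'-A'$ by (F2). Then $Y+\int_0^\cdot f_s\,ds+A-A'$ is a square
integrable martingale, so (F4) gives \eqref{drbsde}. Condition (i) is \eqref{adm}.

We turn to (iii). For $r\in[0,T)$ and $\eps>0$, let
\[
\tau=\tau_r^\eps:=\inf\{t\ge r:\ Y_t\le\xi_t+\eps\},
\]
which is at most $T$ because $Y_T=\xi_T$. We claim that $A_\tau=A_r$ a.s. Set
\[
B_t:=(A_{t\wedge\tau}-A_{t\wedge r})\wedge\eps,\qquad
R_t:=\one_{\{t\ge r\}}\,E[B_T-B_t\mid\F_t].
\]
Both $B$ and $A-B$ are nondecreasing. Moreover $B$ vanishes on $[0,r]$, is constant
after $\tau$, and is at most $\eps$. It follows that
\[
J-R=M-(A-B)-\one_{[r,T]}\,E[B_T\mid\F_\cdot]
\qquad\text{and}\qquad 0\le R\le\eps\one_{[r,\tau)} .
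\]
A nonnegative martingale multiplied by $\one_{[r,T]}$ is a submartingale, so the first
relation shows that $J-R$ is a supermartingale. Since $Y>\xi+\eps$ on $[r,\tau)$, the
second gives $\xi\le Y-R\le\zeta$ and $R_T=0$. Hence $(J-R,J')\in\Cc$. Minimality
forces $E\int_0^TR_t\,dt=0$, and then $R_r=0$ by right-continuity. Thus
$E[B_T]=E[R_r]=0$, which is the claim.

Almost surely, then, $dA$ charges none of the intervals $(r,\tau_r^\eps]$ with $r$ and
$\eps$ rational. These intervals cover $\{t>0:Y_{t-}>\xi_{t-}\}$, because for such a $t$
we have $Y>\xi+\eps$ on $[r,t)$ for some rationals $r<t$ and $\eps>0$. This proves
(iii) for $A$. The proof for $A'$ is the same, with $(\xi,\zeta,f,J,J')$ replaced by
$(-\zeta,-\xi,-f,J',J)$.

Finally, take $h$ as in (F3), and replace $dA$ by $(2h-1)^+d(A+A')$ and $dA'$ by
$(2h-1)^-d(A+A')$. The difference $A-A'$ is unchanged and neither measure increases, so
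\eqref{drbsde} and (iii) still hold. Now (ii) holds too, with the set $\{h>1/2\}$.
\end{proof}

\begin{remark}
By Fubini's theorem, $c(J,J')=E\int_0^Tt\,d(A+A')_t$, so a push costs more when it
comes later. The perturbation above replaces the pushes $dB$, made after $r$, by a
single push of size $E[B_T\mid\F_r]$ at time $r$.
\end{remark}

The next estimate is proved in the Appendix.

\begin{lemma}\label{energy}
Consider solutions of the DRBSDE with driver processes $f^1$ and $f^2$, and denote
differences between them by a bar. For every $\beta>1$,
\[
\|\bar Y\|_\beta^2+\|\bar Z\|_\beta^2+\|\bar k\|_\beta^2
\le\frac1{\beta-1}\,\|\bar f\|_\beta^2 .
\]
\end{lemma}

In particular, $f$ determines $(Y,Z,k)$, and hence $A-A'$ by \eqref{drbsde}. By (ii),
$A$ and $A'$ are the positive and negative variations of $A-A'$. The solution is
therefore unique; we write $(Y^f,Z^f,k^f)$ for its first three components.

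\section{Generalized Dynkin games and doubly reflected BSDEs with a nonlinear driver}
\label{sec4}

From now on, $g$ is a Lipschitz driver with constant $C$.

\subsection{Existence and uniqueness for the DRBSDE}

\begin{theorem}\label{exist}
The DRBSDE with driver $g$ has exactly one solution.
\end{theorem}

\begin{proof}
Define $\Psi:\Hd\to\Hd$ by $\Psi(f)_t:=g(t,Y^f_{t-},Z^f_t,k^f_t)$. By
Section~\ref{sec3}, the solutions with driver $g$ correspond one to one to the fixed
points of $\Psi$. The Lipschitz property and Lemma~\ref{energy} give
\[
\|\Psi(f^1)-\Psi(f^2)\|_\beta^2\le\frac{3C^2}{\beta-1}\,\|f^1-f^2\|_\beta^2 ,
\]
so $\Psi$ is a contraction when $\beta>1+3C^2$.
\end{proof}

\subsection{The value of the game}

We impose the monotonicity hypothesis of \cite{DQS}.

\begin{assumption}\label{mono}
For each $(Y,Z,l^1,l^2)\in\Sd\times\Hd\times\Hn\times\Hn$, there are $\psi\in L^2_\nu$
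and a predictable field $\gamma_t(e)$ such that, almost everywhere, $\gamma\ge-1$,
$|\gamma|\le\psi$ and
\[
g(t,Y_t,Z_t,l^1_t)-g(t,Y_t,Z_t,l^2_t)\ge\langle\gamma_t,\,l^1_t-l^2_t\rangle_\nu .
\]
\end{assumption}

With $I$ as in \eqref{reward}, the upper and lower values at $S\in\T_0$ are
\[
\overline V(S):=\essinf_{\sigma\in\T_S}\,\esssup_{\tau\in\T_S}\,
\Ec_{S,\tau\wedge\sigma}(I(\tau,\sigma)),\quad
\underline V(S):=\esssup_{\tau\in\T_S}\,\essinf_{\sigma\in\T_S}\,
\Ec_{S,\tau\wedge\sigma}(I(\tau,\sigma)).
\]
They satisfy $\underline V(S)\le\overline V(S)$. The only property of $g$ needed for the
reverse inequality is the following one, whose proof is in the Appendix.

\begin{lemma}\label{comp}
Suppose that Assumption~\ref{mono} holds. Let $S\le\theta$ be in $\T_0$ and let
$\eps\ge0$. For $i=1,2$, let $(Y^i,Z^i,k^i)\in\Sd\times\Hd\times\Hn$ satisfy
\[
-dY^i_t=g(t,Y^i_t,Z^i_t,k^i_t)\,dt+dK^i_t-dM^{Z^i,k^i}_t\quad\text{on }(S,\theta],
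\]
where $K^i$ is predictable, RCLL and of finite variation. If $K^1-K^2$ is nondecreasing
on $[S,\theta]$ and $Y^1_\theta\ge Y^2_\theta-\eps$, then
$Y^1_S\ge Y^2_S-e^{CT}\eps$ a.s.
\end{lemma}

We can now prove the main theorem of \cite{DQS}.

\begin{theorem}[Value of the game]\label{main}
Let $\xi\le\zeta$ be processes in $\Sd$ with $\xi_T=\zeta_T$ which satisfy Mokobodzki's
condition, and let $g$ be a Lipschitz driver which satisfies Assumption~\ref{mono}. Then
the DRBSDE has a unique solution $(Y,Z,k,A,A')$, and for every $S\in\T_0$,
\[
Y_S=\overline V(S)=\underline V(S)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
The solution is given by Theorem~\ref{exist}. For $\eps>0$, let
\[
\tau^\eps:=\inf\{t\ge S:\ Y_t\le\xi_t+\eps\},\qquad
\sigma^\eps:=\inf\{t\ge S:\ Y_t\ge\zeta_t-\eps\}.
\]
We have $Y_{t-}-\xi_{t-}\ge\eps$ on $(S,\tau^\eps]$ and $\zeta_{t-}-Y_{t-}\ge\eps$ on
$(S,\sigma^\eps]$. Hence, by (iii),
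\begin{equation}\label{flat}
A_{\tau^\eps}=A_S,\qquad A'_{\sigma^\eps}=A'_S .
\end{equation}
Let $\tau,\sigma\in\T_S$. Right-continuity and (i) give
\[
Y_{\tau\wedge\sigma^\eps}\ge I(\tau,\sigma^\eps)-\eps,\qquad
I(\tau^\eps,\sigma)\ge Y_{\tau^\eps\wedge\sigma}-\eps .
\]
By \eqref{flat}, $A-A'$ is nondecreasing on $[S,\sigma^\eps]$ and nonincreasing on
$[S,\tau^\eps]$. We apply Lemma~\ref{comp} twice. First take $Y^1=Y$, and for $Y^2$ the
solution of \eqref{bsde} with terminal data
$(\tau\wedge\sigma^\eps,I(\tau,\sigma^\eps))$. Then take $Y^2=Y$, and for $Y^1$ the
solution with terminal data $(\tau^\eps\wedge\sigma,I(\tau^\eps,\sigma))$. This yields
\begin{equation}\label{saddle}
\Ec_{S,\tau\wedge\sigma^\eps}(I(\tau,\sigma^\eps))-e^{CT}\eps\ \le\ Y_S\ \le\
\Ec_{S,\tau^\eps\wedge\sigma}(I(\tau^\eps,\sigma))+e^{CT}\eps .
\end{equation}
Since $\tau$ and $\sigma$ are arbitrary,
$\overline V(S)-e^{CT}\eps\le Y_S\le\underline V(S)+e^{CT}\eps$. Let $\eps\downarrow0$
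and recall that $\underline V(S)\le\overline V(S)$.
\end{proof}

The same argument with $\eps=0$ gives the saddle points of \cite{DQS}. An RCLL process
$\phi$ is \emph{left upper semicontinuous (l.u.s.c.) along stopping times} if
$\phi_{\rho-}\le\phi_\rho$ a.s.\ for every predictable $\rho\in\T_0$.

\begin{corollary}[Saddle points]
In Theorem~\ref{main}, suppose that $A$ and $A'$ are continuous, as is the case when
$\xi$ and $-\zeta$ are l.u.s.c.\ along stopping times. Then
$\tau^0:=\inf\{t\ge S:Y_t=\xi_t\}$ and $\sigma^0:=\inf\{t\ge S:Y_t=\zeta_t\}$ form a
saddle point of the game at $S$.
\end{corollary}

\begin{proof}
If $A$ and $A'$ are continuous, then (iii) gives \eqref{flat} for $\eps=0$. So
\eqref{saddle} holds for $\eps=0$. Taking $(\tau,\sigma)=(\tau^0,\sigma^0)$ in it shows
that $Y_S$ is the criterion of this pair, and \eqref{saddle} becomes the saddle point
property.

Now let $\xi$ be l.u.s.c.\ along stopping times, and let $\rho$ be predictable. On
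$\{\Delta A_\rho>0\}$ we have $\Delta A'_\rho=0$ by (ii) and $Y_{\rho-}=\xi_{\rho-}$ by
(iii). As $M^{Z,k}$ does not jump at $\rho$, on this set
$\Delta A_\rho=Y_{\rho-}-Y_\rho\le\xi_{\rho-}-\xi_\rho\le0$. The set is thus null, and
$A$ is continuous. The argument for $A'$ is symmetric.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{energy}]
Let $\bar K:=(A^1-A'^1)-(A^2-A'^2)$ and $\bar M:=M^{\bar Z,\bar k}$. By (iii) and (i),
\[
\bar Y_{t-}\,d(A^1-A'^1)_t
=(\xi_{t-}-Y^2_{t-})\,dA^1_t-(\zeta_{t-}-Y^2_{t-})\,dA'^1_t\le0 .
\]
Adding the same inequality with the indices exchanged gives
$\bar Y_{t-}\,d\bar K_t\le0$. By \eqref{orth},
$d[\bar Y]=d[\bar M]+d[\bar K]\ge d[\bar M]$. The product rule therefore gives
\[
d(e^{\beta t}\bar Y_t^2)\ge e^{\beta t}\big\{(\beta\bar Y_t^2-2\bar Y_t\bar f_t)\,dt
+d[\bar M]_t+2\bar Y_{t-}\,d\bar M_t\big\}.
\]
The last term defines a martingale, by the Burkholder--Davis--Gundy inequality and
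$\bar Y\in\Sd$. Integrating, using $\bar Y_T=0$ and taking expectations, we get
\[
\beta\|\bar Y\|_\beta^2+\|\bar Z\|_\beta^2+\|\bar k\|_\beta^2
\le2\|\bar Y\|_\beta\|\bar f\|_\beta
\le(\beta-1)\|\bar Y\|_\beta^2+\frac{\|\bar f\|_\beta^2}{\beta-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{comp}]
A bar again denotes the first quantity minus the second. Put
$a_t:=-C\operatorname{sgn}\bar Y_{t-}$ and $b_t:=-C\operatorname{sgn}\bar Z_t$, and let
$\gamma$ be given by Assumption~\ref{mono} for $(Y^2,Z^2,k^1,k^2)$. Together with the
Lipschitz property, this gives, almost everywhere,
\[
\delta_t:=g(t,Y^1_t,Z^1_t,k^1_t)-g(t,Y^2_t,Z^2_t,k^2_t)
-a_t\bar Y_t-b_t\bar Z_t-\langle\gamma_t,\bar k_t\rangle_\nu\ \ge\ 0 .
\]
Let $\Gamma$ be the stochastic exponential defined by $\Gamma_0=1$ and
\[
d\Gamma_t=\one_{(S,\theta]}(t)\,\Gamma_{t-}\,(a_t\,dt+dM^{b,\gamma}_t).
\]
Since $|a|,|b|\le C$ and $\|\gamma_t\|_\nu\le\|\psi\|_\nu$, Gronwall's lemma gives
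$\Gamma\in\Sd$. Since $\gamma\ge-1$, the process $\Gamma$ is
$\exp(\int_0^\cdot\one_{(S,\theta]}a_s\,ds)$ times a nonnegative local martingale. Hence
$\Gamma\ge0$, $\Gamma_S=1$ and $E[\Gamma_\theta\mid\F_S]\le e^{CT}$.

By \eqref{orth}, $[\Gamma,\bar K]=0$. So on $(S,\theta]$ the compensator of
$d[\Gamma,\bar Y]$ is
$\Gamma_{t-}(b_t\bar Z_t+\langle\gamma_t,\bar k_t\rangle_\nu)\,dt$, and the product rule
gives
\[
d(\Gamma\bar Y)_t=-\Gamma_{t-}\,(\delta_t\,dt+d\bar K_t)+dL_t
\]
there, with $L$ a local martingale. Thus $\Gamma\bar Y$ is a local supermartingale on
$[S,\theta]$. Its supremum in absolute value is integrable, as $\Gamma,\bar Y\in\Sd$, so
it is a supermartingale. We conclude that
$\bar Y_S\ge E[\Gamma_\theta\bar Y_\theta\mid\F_S]\ge-e^{CT}\eps$.
\end{proof}

\end{document}
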